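\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ac}{\alpha^{\star\star}}

\title{A phase transition for the rate of adaptation\\ in the $\Lambda$-Moran model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast a population of $N$ individuals gains fitness when mutations are recurrent and resampling is governed by a finite measure $\Lambda$ on $[0,1]$. In the classical Moran model the rate of adaptation is known to tend to infinity with $N$. We show that $\Lambda$-resampling can prevent this. There is an explicit threshold $\ac$ for the selection coefficient, determined by $\Lambda$ near $0$ and by the tail of the mutational effects. Above the threshold we find the asymptotics of the rate, including the constant. Below it the rate is of smaller order. It is then bounded in $N$ whenever the effects have an exponential tail or $\Lambda([0,\eps])$ is at least of order $\eps$. The proofs rest on generator estimates for a tilted mean fitness and for a smoothed position of the front.
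\end{abstract}

\section{Introduction and main result}

We begin with the model. Fix $N\geq2$, a selection coefficient $\alpha>0$, a finite measure $\Lambda$ on $[0,1]$ and a finite measure $\rho$ on $\R$. Set
\[\Lambda_N:=\Lambda+\tfrac2N\delta_0,\qquad \lambda_{N,k}:=\int_{[0,1]}z^{k-2}(1-z)^{N-k}\Lambda_N(dz).\]
A configuration $x\in\R^N$ lists the fitnesses of $N$ individuals. The process $(X_t,t\geq0)$ starts from $(0,\dots,0)$ and has three kinds of transitions.
\begin{itemize}
\item \emph{Mutation.} For each $i$, at rate $\rho(db)$, the fitness $x_i$ becomes $x_i+b$.
\item \emph{Selection.} For each ordered pair $(i,j)$, at rate $\frac\alpha N(x_i-x_j)^+$, the fitness $x_j$ becomes $x_i$.
\item \emph{Resampling.} For each set $A$ of $k\geq2$ individuals, at rate $\lambda_{N,k}$, a parent is drawn uniformly from $A$ and all members of $A$ take its fitness.
\end{itemize}
The atom $\frac2N\delta_0$ is the usual Moran resampling. For $\Lambda=0$ and $\rho$ carried by $\{-1,1\}$, this is the model of Yu, Etheridge and Cuthbertson \cite{YEC}. Without mutation, and with two fitness values at distance one, it is the finite population version of the $\Lambda$-Wright-Fisher process with selection. Foucart \cite{Foucart} proved that in the latter process selection overrides genetic drift at
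\[\alpha^\star:=-\int_0^1\log(1-z)z^{-2}\Lambda(dz).\]
The fitter allele fixes almost surely if $\alpha>\alpha^\star$, and may be lost if $\alpha<\alpha^\star$.

We ask when selection overrides drift if mutations keep arriving. Let $m(x):=\frac1N\sum_ix_i$. The \emph{rate of adaptation} is the almost sure limit
\[v_N:=\lim_{t\to\infty}m(X_t)/t,\]
which exists by Lemma \ref{average} below. Whether this rate stays bounded as $N\to\infty$, that is, whether there is a limit to natural selection, is the question that motivated \cite{YEC}. For $\Lambda=0$ it is shown there that no such limit exists.

Let $T(b):=-\log\rho([b,\infty))$ for $b>0$. We assume throughout that $\rho((0,\infty))>0$, that $\int b^2\rho(db)<\infty$, and that
\begin{equation}\label{tail}
\begin{gathered}\text{either $T(b)=\infty$ for large $b$, or $T(b)/b$ is equivalent,}\\ \text{as $b\to\infty$, to a positive non-decreasing function.}\end{gathered}
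\end{equation}
This covers bounded, Gaussian, exponential and Gamma effects, and allows deleterious mutations. For large real $n$, define
\begin{equation}\label{theta}
\theta_n:=\inf_{b>0}\frac{\log\log n+T(b)}{b},\qquad \theta_\infty:=\lim_{b\to\infty}\frac{T(b)}b\in(0,\infty].
\end{equation}
We have $\theta_n\uparrow\theta_\infty$. If the support of $\rho$ has a largest point $b_*$, then $\theta_n\sim(\log\log n)/b_*$. The main result is as follows.

\begin{theorem}\label{main}
Assume that the limit $\displaystyle\ac:=\lim_{n\to\infty}\theta_n\,n\Lambda([0,1/n])\in[0,\infty]$ exists.
\begin{itemize}
\item[1)] If $\alpha<\ac$, then $v_N\leq(\log N)^{\alpha/\ac+o(1)}$. If in addition $\theta_\infty<\infty$ or $\liminf_n n\Lambda([0,1/n])>0$, then
\[\sup_Nv_N<\infty.\]
\item[2)] If $\alpha>\ac$ and $\int(1-z)^{-p}\Lambda(dz)<\infty$ for some $p>0$, then
\[v_N\underset{N\to\infty}{\sim}\frac{(\ac)^2}{\alpha\log\frac{\alpha}{\alpha-\ac}-\ac}\cdot\frac{\log N}{\theta_N^2},\]
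where the first factor is read as $2\alpha$ when $\ac=0$.
\item[3)] If $\alpha=\ac$, then $v_N=o(\theta_N^{-2}\log N)$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item For $\Lambda=0$ and effects $\pm1$, the bound $v_N\geq(\log N)^{1-\delta}$ is proved in \cite{YEC}. Kelly \cite{Kelly} proved $v_N=O(\log N/(\log\log N)^2)$, and addresses the lower bound in \cite{Kelly2}. Schweinsberg \cite{Schweinsberg} obtained sharp asymptotics in a regime where mutation and selection vanish as $N\to\infty$. The constant $2\alpha$ agrees with the travelling wave predictions of \cite{DF,RBW}. We know of no earlier rigorous result on $v_N$ for $\Lambda\neq0$.
\item Okada and Hallatschek \cite{OH} conjecture a rate of adaptation for offspring laws with power tails, by a self-consistency argument. That multiple mergers act on rare types like a selective force is an observation of Hallatschek \cite{Hallatschek}, pursued in \cite{OH}. The threshold $\alpha^\star$, which was announced by Der, Epstein and Plotkin \cite{DEP}, is an instance of the same effect.
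\item If $\ac>0$, then $\int z^{-1}\Lambda(dz)=\infty$, and so $\alpha^\star=\infty$. The transition in Theorem \ref{main} therefore takes place among measures for which no single allele is ever certain to fix. Coming down from infinity is not needed for a bounded rate, as the Bolthausen-Sznitman coalescent shows.
\item When $\theta_\infty<\infty$, the number $\ac$ is the exact threshold between bounded and unbounded rates. Remarks \ref{general} and \ref{open} say what we prove when the limit $\ac$ does not exist, and what remains open.
\end{itemize}
\end{remark}

The threshold is easy to evaluate for the usual measures.

\begin{example}
\begin{itemize}
\item Let $\rho(db)=\mu e^{-b}1_{b>0}\,db$, and let $\Lambda$ be $c>0$ times Lebesgue measure (the Bolthausen-Sznitman case). Then $\ac=c$, whatever the mutation rate $\mu$. The rate of adaptation is bounded if $\alpha<c$, whereas for $\alpha>c$
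\[v_N\sim\frac{c^2\log N}{\alpha\log\frac\alpha{\alpha-c}-c}.\]
\item Take effects $\pm1$, and let $\Lambda$ have density $z^{a-1}(1-z)^{a'-1}$ with $a,a'>0$. If $a\leq1$, the rate is bounded for every $\alpha$. The same holds for any $\Lambda$ with an atom at $0$. If $a>1$, then $v_N\sim2\alpha\log N/(\log\log N)^2$.
\item Take effects $\pm1$, and let $\Lambda$ have density $c/\log\log(1/z)$ on $(0,e^{-e})$. Then $\ac=c$.
\end{itemize}
\end{example}

The value of $\ac$ has the following heuristic explanation. Mutation quickly produces a class of frequency $1/n$ whose fitness exceeds the mean by about $\theta_n^{-1}\log n$. Selection makes this class grow at rate $\alpha\theta_n^{-1}\log n$. Resampling events whose parent lies outside the class erode it at a rate close to $\int_{1/n}^1z^{-1}\Lambda(dz)\approx\ac\theta_n^{-1}\log n$. Very rare classes can thus drive adaptation only if $\alpha>\ac$.

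The moment duality used in \cite{Foucart} is not available here. We keep the Lyapunov function approach of that paper, and apply it forward in time. Let $\cL$ be the generator of $(X_t,t\geq0)$ and let $R(x):=\max_ix_i-\min_ix_i$. The next lemma says that any reasonable notion of the position of the population moves at speed $v_N$.

\begin{lemma}\label{average}
\begin{itemize}
\item[1)] The ratio $m(X_t)/t$ converges almost surely and in $L^1$ to a finite constant $v_N$.
\item[2)] There is a probability measure on configurations modulo translation, with expectation $\av{\cdot}$, such that $\frac1t\int_0^t\E F(X_s)ds\to\av F$ for every translation invariant $F=O(1+R^2)$.
\item[3)] If $\Phi(x_1+y,\dots,x_N+y)=\Phi(x)+y$ for all $y$, and $\Phi-m=O(1+R)$, then $\av{\cL\Phi}=v_N$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{average}]
Call the interval $(n,n+1]$ good if it contains no mutation, and its only resampling events are $N-1$ pair events in which one chosen fittest individual of time $n$ replaces each of the others. Selection never removes a fittest individual, so the population is monomorphic at the end of a good interval. Given the past, an interval is good with a fixed positive probability. The ends of the good intervals thus cut the path, up to translation, into i.i.d.\ cycles of geometric length $\tau$.

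During a cycle, $R$ and the displacement of $m$ are at most the sum $U$ of $|b|$ over the mutations of that cycle, and $\E[\tau U^2]<\infty$. The renewal-reward theorem gives 1), 2) and $\E R(X_t)=o(t)$. For 3), the absolute sizes of the jumps of $\Phi(X)$ accumulate at rate $O(1+R^2)$. Hence $\E\Phi(X_t)=\Phi(X_0)+\int_0^t\E\cL\Phi(X_s)ds$, and it remains to divide by $t$.
\end{proof}

We apply the lemma to two functions. The first is the mean fitness under an exponential tilt, and it bounds $v_N$ from above. The second is the position of the front, and it bounds $v_N$ from below.

\section{Exponential tilts and study of the front}

For $\theta\geq0$, set $w_i:=e^{\theta x_i}/\sum_je^{\theta x_j}$, $W_i:=Nw_i$, and
\[G_\theta:=\log\Big(\frac1N\sum_ie^{\theta x_i}\Big),\qquad M_\theta:=\sum_iw_ix_i,\qquad V_\theta:=\sum_iw_i(x_i-M_\theta)^2.\]
Then $M_\theta$ and $V_\theta$ are the first two derivatives of $G_\theta$ in $\theta$, and $M_0=m$. Therefore
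\begin{equation}\label{entropy}
G_\theta-\theta m=\int_0^\theta(\theta-t)V_t\,dt,\qquad\int_0^\theta tV_t\,dt=\theta M_\theta-G_\theta=\sum_iw_i\log W_i\leq\log N.
\end{equation}
Generating functions of the fitness distribution are a classical tool for the deterministic dynamics; see \cite{Burger} and the heuristics in Section 3 of \cite{YEC}. Since $\cL m=\int b\rho(db)+\alpha V_0$, Lemma \ref{average} gives Fisher's relation
\begin{equation}\label{fisher}
v_N=\int b\rho(db)+\alpha\av{V_0}.
\end{equation}
We write $\kappa'(\theta):=\int be^{\theta b}\rho(db)$. This function is non-decreasing, and finite on $[0,\theta_\infty)$. The letter $C$ denotes constants that depend neither on $N$ nor on the configuration.

A resampling event is encoded by its offspring vector $\omega$. We have $\omega_l=k$ for the parent, $\omega_l=0$ for the other members of $A$, and $\omega_l=1$ outside $A$. Its rate $r(\omega)=\lambda_{N,k}/k$ is invariant under permutations.

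\subsection{The drift of the tilted mean}

Write $\Cov_w(a,a'):=\frac12\sum_{i,j}w_iw_j(a_i-a_j)(a_i'-a_j')$, and define the increasing function
\[h(W):=\sum_{k=2}^N\binom Nk\lambda_{N,k}\frac{z_k^2\,W}{1+z_kW},\qquad z_k:=\frac{k-1}N.\]

\begin{lemma}\label{drift}
For all $\theta>0$ and all configurations,
\[\cL M_\theta\leq\kappa'(\theta)+\alpha V_\theta-\Cov_w(x,h(W)).\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{drift}]
Let $\xi_i:=x_i-M_\theta$. For any vector $a$ we have $\sum_iw_i\xi_ia_i=\Cov_w(x,a)$, which is non-negative if $a_i$ is a non-decreasing function of $x_i$. Note that $w_i$ increases with $x_i$.

\emph{Mutation.} With $\beta:=e^{\theta b}-1$, a mutation of effect $b$ on individual $i$ changes $M_\theta$ by
\[w_i\xi_i\frac\beta{1+w_i\beta}+w_ie^{\theta b}\frac b{1+w_i\beta}.\]
The map $w\mapsto\beta/(1+w\beta)$ is non-increasing, so the first terms have a non-positive sum over $i$. As $\beta$ and $b$ have the same sign, the second terms sum to at most $be^{\theta b}$. Mutation contributes at most $\kappa'(\theta)$.

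\emph{Selection.} The contribution is
\[\frac\alpha N\sum_{i,j}(x_i-x_j)^+\frac{w_i\xi_i-w_j\xi_j}{1+w_i-w_j}=\alpha V_\theta-\frac\alpha N\sum_j\sum_ia_{ij}(w_i\xi_i-w_j\xi_j),\]
where $a_{ij}:=(x_i-x_j)^+(w_i-w_j)/(1+w_i-w_j)\geq0$. We check that the inner sum is non-negative for each $j$. If $\xi_j\geq0$, this holds term by term. If $\xi_j<0$, then $-w_j\xi_j\sum_ia_{ij}\geq0$, and $\sum_ia_{ij}w_i\xi_i\geq0$ because $a_{ij}$ is non-decreasing in $x_i$.

\emph{Resampling.} The event $\omega$ changes $M_\theta$ by $\sum_l\omega_lw_l\xi_l/(\omega\cdot w)$. The contribution is thus $\Cov_w(x,g)$, with $g_l:=\sum_\omega r(\omega)\omega_l/(\omega\cdot w)$. Fix $i,j$ with $x_i>x_j$, and let $\omega'$ be $\omega$ with the coordinates $i$ and $j$ exchanged. By symmetry,
\[g_j-g_i=\frac{w_i-w_j}2\sum_\omega r(\omega)\frac{(\omega_i-\omega_j)^2}{(\omega\cdot w)(\omega'\cdot w)}.\]
We keep only the events whose parent is $i$ or $j$. These two families contribute equally. Events of size $k$ with parent $i$ have total rate $\frac1N\binom Nk\lambda_{N,k}$, and they satisfy
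\[\omega_i-\omega_j\geq k-1,\qquad\omega\cdot w\leq1+z_kW_i,\qquad\omega'\cdot w\leq1+z_kW_j.\]
It follows that
\[g_j-g_i\geq\sum_{k=2}^N\binom Nk\lambda_{N,k}\frac{z_k^2(W_i-W_j)}{(1+z_kW_i)(1+z_kW_j)}=h(W_i)-h(W_j),\]
and so $\Cov_w(x,g)\leq-\Cov_w(x,h(W))$.
\end{proof}

Next we show that $h$ grows at least logarithmically when $\Lambda$ has enough mass near $0$.

\begin{lemma}\label{increments}
Let $\eta,\eps_0\in(0,1)$. There is $C=C(\eta,\eps_0)$ with the following property. If $N\geq1/\eps_0$, $c\geq0$ and
\begin{equation}\label{mass}
\Lambda([0,\eps])\geq c\,\eps\quad\text{for all }\eps\in[1/N,\eps_0],
\end{equation}
then for all $1\leq W\leq W'\leq N$,
\[h(W')-h(W)\geq c\big[(1-\eta)\log(W'/W)-C\big].\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{increments}]
Choose $K\geq4$ with $(1-2/K)^4(1+1/K)^{-2}\geq1-\eta$. Since $h$ is increasing, we may assume that $W'\leq N/(K+1)$, at the cost of adding $\log(K+1)$ to $C$. Let
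\[\varphi(z):=\frac{W'-W}{(1+zW)(1+zW')},\qquad\text{so that}\quad\int_0^s\varphi(z)dz=\log\frac{1+sW'}{1+sW}.\]
This function is non-increasing and convex, and $\varphi(tz)\geq t^{-2}\varphi(z)$ for $t\geq1$. From $\binom Nkz_k^2=(1-\frac1N)(1-\frac1k)\binom{N-2}{k-2}$ we get
\[h(W')-h(W)=\int\Lambda_N(dz)J(z),\qquad J(z):=\Big(1-\frac1N\Big)\E\Big[\Big(1-\frac1k\Big)\varphi\Big(\frac{k-1}N\Big)\Big],\]
where $k-2$ is now a binomial variable with parameters $N-2$ and $z$.

Put $\pi:=\E[1-1/k]$. Both $\pi$ and $1-1/N$ are at least $\max(\frac12,1-\frac2{Nz})$. We also have $\E[k-1]\leq1+Nz$. Jensen's inequality, for the law of $k$ biased by $1-1/k$, gives
\[J(z)\geq\Big(1-\frac1N\Big)\pi\,\varphi\Big(\frac{z+1/N}\pi\Big)\geq\max\Big(\frac12,1-\frac2{Nz}\Big)^4\varphi\Big(z+\frac1N\Big).\]
If $z\geq K/N$, this is at least $(1-\eta)\varphi(z)$. If $z<K/N$, it is at least $\varphi(0)/64\geq\varphi(z_*)$, where $z_*:=63/W'$. In both cases $J(z)\geq(1-\eta)\varphi(z\vee z_*)$. As $z_*\geq1/N$, assumption (\ref{mass}) yields
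\begin{align*}
\int\varphi(z\vee z_*)\Lambda(dz)&=\int_{z_*}^\infty|\varphi'(\eps)|\Lambda([0,\eps])d\eps\geq c\int_{z_*}^\infty|\varphi'(\eps)|(\eps\wedge\eps_0)d\eps\\
&=c\int_0^{\eps_0}\varphi(z\vee z_*)dz\geq c\Big[\log\frac{1+\eps_0W'}{1+\eps_0W}-\log64\Big].
\end{align*}
Since $W\geq1$, the first logarithm is at least $\log(W'/W)-\log(1+1/\eps_0)$.
\end{proof}

\begin{proposition}\label{tilt}
Under the assumptions of Lemma \ref{increments}, there is $C=C(\eta,\eps_0)$ such that for all $\theta>0$,
\[\cL M_\theta\leq\kappa'(\theta)+\big(\alpha-(1-\eta)c\theta\big)V_\theta+cC\sqrt{V_\theta}.\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{tilt}]
For $x_i>x_j$, Lemma \ref{increments} gives
\[h(W_i)-h(W_j)\geq h(W_i\vee1)-h(W_j\vee1)\geq c\big[(1-\eta)(\log^+W_i-\log^+W_j)-C\big].\]
Since $\frac12\sum_{i,j}w_iw_j|x_i-x_j|\leq\sqrt{V_\theta}$, we obtain
\[\Cov_w(x,h(W))\geq c(1-\eta)\Cov_w(x,\log^+W)-cC\sqrt{V_\theta}.\]
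Now $\log^+W_i=\theta x_i-G_\theta+\log^-W_i$, and
\[\sum_iw_i(\log^-W_i)^2=\frac1N\sum_iW_i(\log^-W_i)^2\leq\sup_{t\geq0}t^2e^{-t}<1.\]
By the Cauchy-Schwarz inequality, $\Cov_w(x,\log^+W)\geq\theta V_\theta-\sqrt{V_\theta}$. We conclude with Lemma \ref{drift}.
\end{proof}

\subsection{The drift of the front}

Let $\alpha_-$ and $\alpha_+$ be the lower and upper limits of $\theta_n\,n\Lambda([0,1/n])$ as $n\to\infty$. Let
\[\Psi_N:=\frac1N\sum_{k=2}^N\binom Nk\lambda_{N,k}(k-1)\]
be the rate at which a given individual is replaced through resampling. We first collect the facts about $\theta_N$ that we need.

\begin{lemma}\label{scale}
We have $\theta_n\uparrow\theta_\infty$ and $\theta_n=O(\log\log n)$. Moreover:
\begin{itemize}
\item[1)] if $0<s<s'<1$, then $\kappa'(s\theta_N)\leq C(\log N)^{s'}$ for large $N$;
\item[2)] if $\alpha_+<\infty$, then $\Psi_N\leq(\alpha_++o(1))\theta_N^{-1}\log N$;
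\item[3)] if $\eps>0$, $\theta=(1+\eps)\theta_N$ and $D=\theta^{-1}\log N$, then for large $N$ and all $d\in(0,3D]$,
\[\int_{b>0}\big(e^{\theta(b\wedge d)}-1\big)\rho(db)\geq\alpha(d-\eps D).\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{scale}]
Letting $b\to\infty$ in (\ref{theta}) shows that $\theta_n\leq\theta_\infty$. Fixing $b$ with $T(b)<\infty$ shows that $\theta_n=O(\log\log n)$. If $\theta<\theta_\infty$, then $T(b)-\theta b$ is bounded below, so $\theta_n\geq\theta$ for large $n$.

1) By (\ref{theta}), $\rho([b,\infty))\leq e^{-\theta_Nb}\log N$. Interpolating with $\rho([b,\infty))\leq\rho(\R)$ gives $\rho([b,\infty))\leq Ce^{-s'\theta_Nb}(\log N)^{s'}$. Insert this in the bound $\kappa'(\theta)\leq\int_0^\infty(1+\theta b)e^{\theta b}\rho([b,\infty))db$.

2) The measure $\Lambda$ contributes $\frac1N\int(Nz-1+(1-z)^N)z^{-2}\Lambda(dz)$ to $\Psi_N$, and the Moran part contributes less than $1$. Hence
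\[\Psi_N\leq1+\int\min(N,1/z)\Lambda(dz)=1+\Lambda([0,1])+\int_1^N\Lambda([0,1/n])dn.\]
It is therefore enough to show that $\int_{n_0}^Ndn/(n\theta_n)\sim\theta_N^{-1}\log N$. The range $\log n\leq\log N/(\log\log N)^2$ contributes $o(\theta_N^{-1}\log N)$. On the remaining range $\log\log n\sim\log\log N$. There $\theta_n\sim\theta_N$ uniformly, because $\theta_n$ is a positive, non-decreasing and concave function of $\log\log n$.

3) We may assume that $d\geq\eps D$. We claim that some $b\in(0,d]$ satisfies
\[\log\log N+T(b)\leq(1+\eps/2)\theta_Nb.\]
Choose $b_N$ with $\log\log N+T(b_N)\leq(1+\eps/3)\theta_Nb_N$. If $b_N\leq d$, take $b=b_N$. Otherwise take $b=d$. Indeed $d\to\infty$, so (\ref{tail}) gives $T(d)/d\leq(1+o(1))(1+\eps/3)\theta_N$, while $\log\log N=o(\theta_Nd)$. This proves the claim.

Since $T$ is bounded below, $\theta_Nb\to\infty$. For large $N$ the integral is thus at least
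\[(e^{\theta b}-1)e^{-T(b)}\geq e^{\eps\theta_Nb/2}\log N-\rho(\R)\geq3\alpha D.\qedhere\]
\end{proof}

For the rest of this subsection, assume that $\int(1-z)^{-p}\Lambda(dz)<\infty$. We may take $p\leq1/2$. Set
\[f(s):=1-(1+s)^{-p}.\]
The next lemma bounds what resampling takes from $f$ of a weighted number of individuals.

\begin{lemma}\label{loss}
Attach to the individuals inherited weights $u_1,\dots,u_N\in[0,\eps]$, with $\eps\leq1/2$, and let $S:=\sum_iu_i$. The resampling part $\cL_{\rm res}$ of the generator satisfies
\begin{itemize}
\item[1)] $\cL_{\rm res}f(S)\geq-\big[(1+C_0\eps)\Psi_N+C_0\big]Sf'(S)$, where $C_0$ depends only on $\Lambda$ and $p$;
\item[2)] $\cL_{\rm res}f(S)\geq-\Lambda_N([0,1])\,N(1+S)^{-2}\sum_i(\eps-u_i)^2$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{loss}]
The event $\omega$ changes $S$ by $\Delta:=\sum_l(\omega_l-1)u_l$, and $\sum_\omega r(\omega)\Delta=0$. Therefore
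\[\cL_{\rm res}f(S)=-\sum_\omega r(\omega)I(\Delta),\qquad I(\Delta):=f(S)+f'(S)\Delta-f(S+\Delta).\]
We have
\begin{equation}\label{defect}
I(\Delta)\leq\begin{cases}\min\big(f'(S)\Delta,\ \Delta^2(1+S)^{-2}\big)&\text{if }\Delta\geq0,\\ \Delta^2(1+S)^{-2}(1+S+\Delta)^{-p}&\text{if }\Delta<0.\end{cases}
\end{equation}
The first line follows from monotonicity and Taylor's formula. The second follows from $(1-t)^p(1+pt)\geq(1-t^2)^p\geq1-t^2$, applied to $t=|\Delta|/(1+S)$.

We start with 2). A direct count gives $\sum_\omega r(\omega)(\omega_l-1)^2=(N-1)\Lambda_N([0,1])$. Since $\sum_l(\omega_l-1)=0$, each mixed second moment equals $-\Lambda_N([0,1])$, and we may replace $u_l$ by $u_l-\eps$ in $\Delta$. Hence $\sum_\omega r(\omega)\Delta^2\leq\Lambda_N([0,1])N\sum_l(\eps-u_l)^2$. By (\ref{defect}), $I(\Delta)\leq\Delta^2(1+S)^{-2}$ in all cases, and 2) follows.

We turn to 1). If the parent is $i$, then $\Delta\leq(k-1)u_i$. The events with $\Delta\geq0$ thus contribute at most $\Psi_NSf'(S)$ to $\sum_\omega r(\omega)I(\Delta)$. We also have $\Delta\geq-\sum_{j\in A}u_j$. With $Y_A:=\sum_{j\notin A}u_j$, the remaining events contribute at most
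\begin{equation}\label{double}
(1+S)^{-2}\sum_{j,l}u_ju_l\sum_{A\ni j,l,\ |A|\geq2}\lambda_{N,|A|}(1+Y_A)^{-p}.
\end{equation}

Fix $j\neq l$ and $z<1$. Let $A$ consist of $j$, $l$ and of each other individual independently with probability $z$, and write $Y=Y_A$. Since $u_i\leq1$,
\[1\geq\E\frac Y{1+Y}\geq\sum_{i\neq j,l}(1-z)u_i\,\E\frac1{2+Y}=\E[Y]\,\E\frac1{2+Y}.\]
So $\E(1+Y)^{-1}\leq\min(1,2/\E Y)\leq3/(1+\E Y)$. Moreover $1+\E Y\geq(1-z)(1+S)/2$, because $u_j+u_l\leq\min(1,S)$. Jensen's inequality now gives
\begin{equation}\label{negative}
\E(1+Y)^{-p}\leq3(1-z)^{-p}(1+S)^{-p}.
\end{equation}
Integrating against $\Lambda_N(dz)$, we see that the inner sum in (\ref{double}) is at most $C(1+S)^{-p}$ when $j\neq l$.

When $j=l$, split the sum according to the rank $q$, among the other $N-1$ individuals, of the first other member of $A$. This produces the weight $(1-z)^{q-1}\Lambda_N(dz)$. Keeping the first $q-1$ individuals out of $A$ only increases $Y$, so (\ref{negative}) still applies. The inner sum is therefore at most
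\[3(1+S)^{-p}\int\sum_{q=1}^{N-1}(1-z)^{q-1}(1-z)^{-p}\Lambda_N(dz)\leq C(\Psi_N+1)(1+S)^{-p}.\]
For the last bound, use $\sum_q(1-z)^{q-1}\leq2$ when $z>1/2$. When $z\leq1/2$, use $(1-z)^{-p}\leq2$, and note that $\int\sum_q(1-z)^{q-1}\Lambda_N(dz)$ is the rate of the events involving $j$, which is at most $2\Psi_N$.

Finally $\sum_ju_j^2\leq\eps S$, so (\ref{double}) is at most $C(1+\eps\Psi_N)S(1+S)^{-1-p}$. This proves 1).
\end{proof}

We now define the position of the front. Fix $\eps\in(0,1/2)$ and let
\[\theta:=(1+\eps)\theta_N,\qquad D:=\frac{\log N}\theta,\qquad u(t):=\eps\min(1,e^{\theta t}),\qquad S_y:=\sum_iu(x_i-y).\]
The quantity $S_y$ is a smoothed and thinned count of the individuals above level $y$. Put
\[\Phi:=\frac1{f(\eps N)}\int_\R\big(f(S_y)-f(\eps N)1_{y<0}\big)dy.\]
Reading a position from such a profile is in the spirit of Derrida and Spohn \cite{DS}. The function $\Phi$ commutes with translations, and $\min_ix_i\leq\Phi\leq\max_ix_i+C_N$ for some constant $C_N$. Hence Lemma \ref{average} applies to it.

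\begin{proposition}\label{front}
Assume $\alpha>\alpha_+$. There is $C_1$, not depending on $\eps$, such that for all small $\eps$ and all large $N$,
\[f(\eps N)\cL\Phi\geq\frac{1-\eps}{\theta^2}\Big[(1-2\eps)\alpha(G_\theta-\theta m)+(\alpha-\alpha_+-C_1\eps)\log N\Big]-C\big(1+\sqrt{V_0}\big)-o(1)V_0.\]
Here $C$ and the $o(1)$ may depend on $\eps$, but not on the configuration.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{front}]
Since $f$ is Lipschitz and $\int|u(t-y)-u(t'-y)|dy=\eps|t-t'|$, Fubini's theorem gives $f(\eps N)\cL\Phi=\int\cL f(S_y)dy$. We first bound the integrand at a fixed $y$. Write $S=S_y$ and $u_i=u(x_i-y)$.

Selection events and beneficial mutations increase $S$ by at most $\eps$, and $f'(S+\eps)\geq(1-2\eps)f'(S)$. Together they contribute at least $(1-2\eps)f'(S)B_y$, where
\[B_y:=\sum_i\Big[\alpha u_i(x_i-m)+\int_{b>0}\big(u(x_i+b-y)-u_i\big)\rho(db)\Big]\geq0\]
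is the drift that they give to $S$. Since $f'(S-u_i)\leq4f'(S)$, deleterious mutations contribute at least
\begin{equation}\label{deleterious}
-4f'(S)\sum_i\int_{b<0}\big(u_i-u(x_i+b-y)\big)\rho(db)\geq-4\rho(\R)Sf'(S).
\end{equation}
Adding the first bound of Lemma \ref{loss}, we obtain
\begin{equation}\label{pointwise}
\cL f(S_y)\geq(1-2\eps)f'(S)B_y-HSf'(S),\qquad H:=(1+C_0\eps)\Psi_N+C_0+4\rho(\R).
\end{equation}
By Lemma \ref{scale}, $H\leq(\alpha_++C_2\eps)D$ for large $N$, with $C_2$ independent of $\eps$.

Let $y_0$ be a median of the fitnesses, and let $y_1:=m+(1-\eps)D$. We have $|y_0-m|\leq\frac1N\sum_i|x_i-y_0|\leq\sqrt{V_0}$. We split the integral over $y$ into three parts.

\emph{Step 1: $y\leq y_0\wedge y_1$.} Here $S_y\geq\eps N/2$, so $f'(S_y)\leq2/(\eps N)$. We drop the non-negative term containing $B_y$. The left side of (\ref{deleterious}) has integral at least $-8\int|b|\rho(db)$ over this range. By the second bound of Lemma \ref{loss}, resampling contributes at least $-\frac CN\#\{i:x_i<y\}$, whose integral is at least $-C\sqrt{V_0}$. This range therefore contributes at least $-C(1+\sqrt{V_0})$.

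\emph{Step 2: $y_0\wedge y_1<y\leq y_1$.} This range has length at most $\sqrt{V_0}+D$. By Cantelli's inequality, at least $N/(1+V_0)$ individuals have fitness above $m-1$. Hence
\[S_y\geq S_{y_1}\geq\frac{\eps e^{-\theta}N^\eps}{1+V_0}.\]
The numbers $H$, $D$ and $e^\theta$ are bounded by powers of $\log N$. As $Sf'(S)\leq S^{-p}$ and $p\leq1/2$, (\ref{pointwise}) shows that this range contributes at least $-o(1)(1+V_0)$.

\emph{Step 3: $y>y_1$.} We bound the $i$th term of $B_y$ from below. If $x_i\geq y$, it is at least $\alpha u_i(y-m)$. If $x_i=y-d$ with $d>0$, then $u_i=\eps e^{-\theta d}$ and the term equals
\[u_i\Big[\alpha(y-m)-\alpha d+\int_{b>0}\big(e^{\theta(b\wedge d)}-1\big)\rho(db)\Big].\]
We use part 3) of Lemma \ref{scale} when $d\leq3D$, and drop the integral otherwise. This gives
\[B_y\geq\alpha S_y(y-m-\eps D)-E_y,\qquad E_y:=\alpha\sum_i(y-x_i)e^{-\theta(y-x_i)}1_{y-x_i>3D}.\]
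Note that $\int E_y\,dy=\alpha N^{-2}(3D/\theta+1/\theta^2)=o(1)$. By (\ref{pointwise}),
\[\cL f(S_y)\geq\phi(y)S_yf'(S_y)-E_y,\qquad\phi(y):=(1-2\eps)\alpha(y-m-\eps D)-H.\]
The function $\phi$ is increasing. With $C_1:=C_2+4\alpha$ and $\eps$ small, $\phi(y_1)\geq(\alpha-\alpha_+-C_1\eps)D\geq0$.

Choose $s_\eps\geq1$ with $f(s_\eps)\geq1-\eps$, and then $K$ with $Ksf'(s)\geq1$ for all $s\in[\eps,s_\eps]$. Set
\[y_2:=\frac{G_\theta+\log(\eps N)}\theta,\qquad y_3:=y_2-\frac K\theta.\]
We claim that
\begin{equation}\label{claim}
\int_{y_3}^\infty S_yf'(S_y)dy\geq\frac{1-\eps}\theta.
\end{equation}
Suppose first that $S_{y_3}\geq s_\eps$. Since $0\leq-\partial_yS_y\leq\theta S_y$ and $S_y\to0$ as $y\to\infty$, the integral is at least $f(S_{y_3})/\theta$, and (\ref{claim}) holds. Suppose now that $S_{y_3}<s_\eps$. We have $S_{y_2}\geq\eps$, because either some $x_i\geq y_2$, or $S_{y_2}=\eps Ne^{G_\theta-\theta y_2}=1$. Thus $S_y\in[\eps,s_\eps]$ on $[y_3,y_2]$, and (\ref{claim}) follows from the choice of $K$.

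For large $N$ we have $y_3\geq y_1+(G_\theta-\theta m)/\theta\geq y_1$. The range $y>y_1$ therefore contributes at least
\[\frac{1-\eps}\theta\phi(y_3)-o(1)\geq\frac{1-\eps}\theta\Big[(1-2\eps)\alpha\frac{G_\theta-\theta m}\theta+(\alpha-\alpha_+-C_1\eps)D\Big]-o(1).\]
Adding the three contributions completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We work with $\alpha_-$ and $\alpha_+$. Under the assumption of the theorem, both are equal to $\ac$.

\medskip\noindent\emph{Boundedness.} Let $c_0:=\liminf_nn\Lambda([0,1/n])$, and suppose that $c_0>0$ and $\alpha<c_0\theta_\infty$. Choose $c<c_0$, $\eta\in(0,1)$ and $\theta<\theta_\infty$ such that $(1-\eta)c\theta>\alpha$. Then (\ref{mass}) holds for some $\eps_0$ and all $N\geq1/\eps_0$. Maximising over $V_\theta$ in Proposition \ref{tilt}, and applying Lemma \ref{average} to $M_\theta$, we get
\begin{equation}\label{limit}
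v_N\leq\kappa'(\theta)+\frac{c^2C^2}{4\big((1-\eta)c\theta-\alpha\big)}\qquad\text{for all }N\geq1/\eps_0.
\end{equation}
The right side does not depend on $N$. If $\theta_\infty<\infty$, then $\alpha_-=c_0\theta_\infty$. If $\theta_\infty=\infty$ and $c_0>0$, then $\alpha<c_0\theta_\infty$ for every $\alpha$. This proves the second assertion of 1).

\medskip\noindent\emph{Upper bounds.} Let $\gamma\in(0,\alpha_-)$, or $\gamma=0$ if $\alpha_-=0$, and let $\eta>0$. We claim that for large $N$ and all $\theta>0$,
\begin{equation}\label{key}
v_N\leq\kappa'(\theta)+C+\big(\alpha+\eta-\gamma\theta/\theta_N\big)\av{V_\theta}.
\end{equation}
If $\gamma>0$, pick $\gamma'\in(\gamma,\alpha_-)$. Since $\theta_n$ is non-decreasing, (\ref{mass}) holds with $c=\gamma'/\theta_N$ and a fixed $\eps_0$. Apply Proposition \ref{tilt} with $1-\gamma/\gamma'$ in place of $\eta$. As $c$ is bounded, its last term is at most $\eta V_\theta$ plus a constant, and averaging gives (\ref{key}). If $\gamma=0$, use $c=0$.

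Suppose that $\alpha<\alpha_-$. Take $\gamma>\alpha+\eta$ and $\theta=\theta_N(\alpha+\eta)/\gamma$. By (\ref{key}) and Lemma \ref{scale}, $v_N\leq C(\log N)^{s'}$ for every $s'\in((\alpha+\eta)/\gamma,1)$. Letting $\eta\downarrow0$ and $\gamma\uparrow\alpha_-$ completes the proof of 1).

Suppose now that $\alpha\geq\alpha_-$, and set
\[\sigma_N:=\frac{\theta_N^2v_N}{\log N}.\]
By (\ref{fisher}), $\liminf_N\sigma_N\geq0$. Fix $s<1$. By Lemma \ref{scale}, $\kappa'(s\theta_N)\leq o(\theta_N^{-2}\log N)$. So (\ref{key}) gives, uniformly in $t\in(0,s]$,
\begin{equation}\label{variance}
\av{V_{t\theta_N}}\geq\frac{\sigma_N-o(1)}{\alpha+\eta-\gamma t}\cdot\frac{\log N}{\theta_N^2}.
\end{equation}
We insert this in the entropy bound of (\ref{entropy}), with $\theta=s\theta_N$, and find
\[\big(\sigma_N-o(1)\big)\int_0^s\frac{t\,dt}{\alpha+\eta-\gamma t}\leq1.\]
Letting $N\to\infty$, and then $s\uparrow1$, $\eta\downarrow0$ and $\gamma\to\alpha_-$, we obtain
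\begin{equation}\label{upper}
\limsup_N\sigma_N\leq\frac1{\mathcal J},\qquad\mathcal J:=\int_0^1\frac{t\,dt}{\alpha-\alpha_-t}.
\end{equation}
If $\alpha=\alpha_-$, then $\mathcal J=\infty$, which proves 3).

\medskip\noindent\emph{Lower bound.} Suppose that $\alpha>\alpha_+$ and $\int(1-z)^{-p}\Lambda(dz)<\infty$. By (\ref{fisher}) and (\ref{upper}), $\av{V_0}=O(\theta_N^{-2}\log N)$. The error terms in Proposition \ref{front} therefore have average $o(\theta_N^{-2}\log N)$. For $\theta=(1+\eps)\theta_N$, the first identity in (\ref{entropy}) and the bound (\ref{variance}) give
\[\av{G_\theta-\theta m}\geq\theta_N^2\int_0^s(1-t)\av{V_{t\theta_N}}dt\geq\big(\sigma_N-o(1)\big)\log N\int_0^s\frac{(1-t)\,dt}{\alpha+\eta-\gamma t}.\]
Let $\sigma:=\liminf_N\sigma_N$, which is finite. We average the inequality of Proposition \ref{front}, using $\av{\cL\Phi}=v_N$ and $f(\eps N)\to1$. Along a subsequence on which $\sigma_N\to\sigma$, this yields
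\[\sigma\geq\frac{1-\eps}{(1+\eps)^2}\Big[(1-2\eps)\alpha\sigma\int_0^s\frac{(1-t)\,dt}{\alpha+\eta-\gamma t}+\alpha-\alpha_+-C_1\eps\Big].\]
Now let $\eps,\eta\downarrow0$, $s\uparrow1$ and $\gamma\to\alpha_-$. Since
\[1-\alpha\int_0^1\frac{(1-t)\,dt}{\alpha-\alpha_-t}=(\alpha-\alpha_-)\mathcal J,\]
we conclude that
\begin{equation}\label{lower}
\liminf_N\sigma_N\geq\frac{\alpha-\alpha_+}{\alpha-\alpha_-}\cdot\frac1{\mathcal J}.
\end{equation}
When $\alpha_-=\alpha_+=\ac$, the bounds (\ref{upper}) and (\ref{lower}) coincide. Finally,
\[\mathcal J=\frac{\alpha\log\frac\alpha{\alpha-\ac}-\ac}{(\ac)^2}\quad\text{if }\ac>0,\qquad\mathcal J=\frac1{2\alpha}\quad\text{if }\ac=0.\]
This proves 2).\qed

\begin{remark}\label{general}
The existence of the limit $\ac$ was used only to match (\ref{upper}) with (\ref{lower}). Statements 1) and 3) hold for every finite measure $\Lambda$, with $\alpha_-$ in place of $\ac$. Under the moment condition of 2), $v_N$ is of exact order $\theta_N^{-2}\log N$ whenever $\alpha>\alpha_+$. The bound (\ref{limit}) does not use the regularity assumption (\ref{tail}). It only needs $\int_{b>0}be^{\theta b}\rho(db)<\infty$.
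\end{remark}

Two questions are left unanswered.

\begin{remark}\label{open}
Suppose that $\theta_\infty=\infty$ and $n\Lambda([0,1/n])\to0$, but so slowly that $\ac>0$. For $\alpha<\ac$ we prove only that $v_N\leq(\log N)^{\alpha/\ac+o(1)}$. We expect the rate to be bounded in this case too. The tilt needed in Proposition \ref{tilt} then grows with $N$, so a further argument is required.

We also do not decide whether $v_N$ is bounded at $\alpha=\ac$. For the threshold $\alpha^\star$, the critical case was settled by Griffiths \cite{Griffiths}.
\end{remark}

\end{document}
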